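\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\iter}[1]{\varphi^{\circ #1}}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Egyptian underapproximations via summation by parts]{Eventual greediness of best Egyptian underapproximations via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} and Tang recently settled a problem of Erd\H{o}s and Graham by showing that the best $n$-term Egyptian underapproximations of any positive rational number are eventually produced by the greedy algorithm. We give a short, self-contained proof of their theorem, with or without repeated denominators. Their optimal control argument is replaced by one summation by parts and the pigeonhole principle.
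\end{abstract}

\maketitle

\section{Introduction}

An \emph{Egyptian underapproximation} of a number $\lambda>0$ is a sum of unit fractions satisfying
\[
\frac1{a_1}+\frac1{a_2}+\cdots+\frac1{a_n}<\lambda.
\]
For a given $n$, one can look for the \emph{best} such sum, meaning the largest one, or build the \emph{greedy} one by repeatedly adding the largest unit fraction that still fits. The two agree when $\lambda=1$, by a theorem of Curtiss \cite{Curtiss} and Takenouchi \cite{Takenouchi}, of which Soundararajan \cite{Soundararajan} gave a short proof. They also agree for all unit fractions \cite{Erdos} and for further families of rationals found by Nathanson \cite{Nathanson} and Chu \cite{Chu}. In general they differ. A well-known example is $11/24$, for which the greedy sum $1/3+1/9$ is beaten by $1/4+1/5$.

Erd\H{o}s and Graham \cite[p.~31]{ErdosGraham} asserted without proof that, for rational $\lambda$ and large $n$, each best underapproximation arises from the previous one by a greedy step. Graham \cite{Graham} and Nathanson \cite[Open problem~(4)]{Nathanson} later posed this as a question, and Kova\v{c} \cite{Kovac} showed that the property fails for almost every real $\lambda>0$. The rational case was resolved by Kova\v{c} and Tang \cite{KovacTang}. The purpose of this note is to give a simpler proof of their result.

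We adopt the notation of \cite{KovacTang}. The symbol $\sigma$ stands for one of the relations $\leq$ and $<$. The set $\mathcal{E}_n^\sigma$ consists of the $n$-tuples of integers $a_i\geq2$ that are nondecreasing in the first case and strictly increasing in the second. Call such a tuple \emph{feasible} for $\lambda$ if $\sum_i1/a_i<\lambda$. Let $R_n^\sigma(\lambda)$ be the largest reciprocal sum of a feasible $n$-tuple, and call the tuples attaining it \emph{maximizing}. The largest sum exists, since any infinite sequence of tuples has a subsequence that is nondecreasing in every coordinate, so its reciprocal sums cannot increase strictly. The \emph{greedy denominator} for a remainder $0<u\leq1$ is
\[
G(u):=\lfloor1/u\rfloor+1,
\]
and the greedy algorithm then continues from $u-1/G(u)$.

\begin{theorem}[Kova\v{c} and Tang {\cite[Theorem~1]{KovacTang}}]
\label{thm:main}
Let $\lambda>0$ be rational and let $\sigma\in\{\leq,<\}$. There is an integer $n_0\geq1$ such that the following statements hold for all $m\geq1$.
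\begin{enumerate}
\item[\textup{(a)}] We have
$R_{n_0+m}^{\sigma}(\lambda)=R_{n_0}^{\sigma}(\lambda)+R_m^{\sigma}\bigl(\lambda-R_{n_0}^{\sigma}(\lambda)\bigr)$.
\item[\textup{(b)}] The only maximizing $m$-tuple for $\lambda-R_{n_0}^{\sigma}(\lambda)$ is the greedy one.
\item[\textup{(c)}] Appending this greedy $m$-tuple to any maximizing $n_0$-tuple for $\lambda$ gives a maximizing $(n_0+m)$-tuple for $\lambda$.
\end{enumerate}
\end{theorem}

The proof in \cite{KovacTang} passes to an auxiliary optimization problem over exact decompositions of $\lambda$. It constructs a payoff function and shows by induction on the numerator that the associated Bellman function is finite and attained, with a separate argument for $\lambda>1$. A completion procedure then leads back to underapproximations. The proof below needs none of these steps, as it works directly with the errors of the best underapproximations. It also quotes no outside results: the classical case of unit fractions, which is an input in \cite{KovacTang}, follows from the same inequality as the general case.

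Several ingredients are borrowed. The cleared numerators $C_j$, the map $\varphi$ with its greedy estimate \eqref{eq:greedy}, and the aim of reaching a unit fraction remainder all appear in \cite{KovacTang}. Playing sums of reciprocals against products of denominators is the idea of \cite{Soundararajan}. Doing so by Abel summation and the inequality of arithmetic and geometric means is a folklore proof of the case $\lambda=1$, known from the problem-solving literature, and Lemma~\ref{lem:basic} is a quantitative form of that argument. Using integrality of the numerators to force a Sylvester-type recurrence goes back to Erd\H{o}s and Straus \cite{ErdosStraus}; see also Badea \cite{Badea} and the account by Koizumi \cite{Koizumi}. The new steps are to compare a tuple with the \emph{unknown optimal errors}, instead of an explicit Sylvester-type sequence, and to average the loss in this comparison.

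%%%%%

\section{Scheme of the proof of Theorem~\ref{thm:main}}

\subsection{Reformulation in terms of optimal errors}

Fix $\sigma$ and write $\lambda=p/q$ with positive integers $p,q$. The \emph{remainders} and \emph{cleared numerators} of a feasible tuple $(a_1,\ldots,a_n)$ are
\[
r_j:=\lambda-\sum_{i=1}^j\frac1{a_i},
\qquad
C_j:=q\,a_1\cdots a_j\,r_j
\qquad\text{for }0\leq j\leq n.
\]
Each $C_j$ is a positive integer. Independently of any tuple, put $e_0:=\lambda$, $K_0:=p$, and
\[
e_j:=\lambda-R_j^\sigma(\lambda),
\qquad
d_j:=e_{j-1}-e_j,
\qquad
K_j:=\frac{q\,e_j}{d_1\cdots d_j}
\qquad\text{for }j\geq1.
\]
Here $d_j>0$, because a feasible tuple can always be extended by a sufficiently large denominator. Initial segments of feasible tuples are feasible, so $r_j\geq e_j$. An $n$-tuple is maximizing exactly when $r_n=e_n$.

One can think of $K_j$ as the cleared numerator of the fictitious tuple $(1/d_1,\ldots,1/d_j)$, which is optimal at every length but need not consist of integers. We will see that integrality of $C_j$ gives $K_j\geq1$, while the greedy algorithm gives $K_{j+1}\leq K_j$ for large $j$. Hence $(K_j)$ converges. A long maximizing tuple must be close to the fictitious one at most indices, and this forces $C_{j+1}=C_j$ for some $j$. That equality says that $r_j$ is a unit fraction, and from such a remainder the greedy continuation is optimal.

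\subsection{The basic inequality}

Closeness will be measured by
\[
\psi(x):=x-1-\log x\qquad\text{for }x>0.
\]
This function decreases strictly from $\infty$ to $0$ on $(0,1]$ and increases strictly on $[1,\infty)$.

\begin{lemma}
\label{lem:basic}
Every feasible tuple $(a_1,\ldots,a_n)$ satisfies
\begin{equation}
\log C_j+\sum_{i=1}^j\psi(a_id_i)
\leq\log K_j+\log\frac{r_j}{e_j}+a_j(r_j-e_j)
\label{eq:basic}
\end{equation}
for $1\leq j\leq n$. In particular, every maximizing $n$-tuple satisfies
\begin{equation}
\sum_{i=1}^n\psi(a_id_i)\leq\log K_n,
\label{eq:budget}
\end{equation}
and consequently $K_n\geq1$.
\end{lemma}

\begin{proof}
Put $\delta_i:=r_i-e_i\geq0$ and $a_0:=0$. Since $\delta_i-\delta_{i-1}=d_i-1/a_i$ and $a_i\geq a_{i-1}$,
\[
a_id_i-1=a_i\delta_i-a_i\delta_{i-1}\leq a_i\delta_i-a_{i-1}\delta_{i-1}.
\]
The left-hand side equals $\log(a_id_i)+\psi(a_id_i)$, so summation gives
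\[
\log\prod_{i=1}^ja_id_i+\sum_{i=1}^j\psi(a_id_i)\leq a_j\delta_j.
\]
By the definitions, the product equals $(C_j/K_j)(e_j/r_j)$, which proves \eqref{eq:basic}. For \eqref{eq:budget}, take $j=n$ and use $r_n=e_n$ and $C_n\geq1$.
\end{proof}

%%%%%

\section{Complete proof of Theorem~\ref{thm:main}}

\subsection{Greedy steps}

The function $\varphi(u):=u^2/(1+u)$ is strictly increasing for $u>0$, and we write $\iter{m}$ for its $m$th iterate. If $0<u\leq1$, then $u/(1+u)\leq1/G(u)<u$, and hence
\begin{equation}
0<u-\frac1{G(u)}\leq\varphi(u)\leq\frac{u}{G(u)}.
\label{eq:greedy}
\end{equation}
The sequence $(K_n)$ is related to $\varphi$ through the identity
\[
\frac{K_{n+1}}{K_n}=\frac{e_{n+1}}{e_nd_{n+1}}=\frac{e_{n+1}}{e_n(e_n-e_{n+1})},
\]
which shows that
\begin{equation}
K_{n+1}\leq K_n
\quad\Longleftrightarrow\quad
e_{n+1}\leq\varphi(e_n),
\label{eq:monotone}
\end{equation}
with equality on one side exactly when there is equality on the other.

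\begin{lemma}
\label{lem:extension}
There is an integer $n_1\geq1$ such that, for all $n\geq n_1$, every maximizing $n$-tuple satisfies $a_n\leq1/e_n$, and
\begin{equation}
e_n\leq\frac1{2n},
\qquad
e_{n+1}\leq\varphi(e_n).
\label{eq:decay}
\end{equation}
\end{lemma}

\begin{proof}
Let $k\geq1$ be the largest integer with $u:=\lambda-\sum_{i=2}^k1/i>0$, so that $u\leq1/(k+1)$. Follow the (possibly empty) list $2,\ldots,k$ by the greedy denominators for $u$. By \eqref{eq:greedy}, the resulting sequence is strictly increasing, and each greedy step at least halves the remainder. Thus $e_n=O(2^{-n})$, and we can choose $n_1$ so that $e_n\leq1/(2n)$ for $n\geq n_1$.

Suppose that a maximizing tuple of length $n\geq n_1$ has $a_n>1/e_n\geq2n$. One of the $n$ integers $a_n-n,\ldots,a_n-1$, say $b$, is not among $a_1,\ldots,a_{n-1}$. Since $b>n$,
\[
0<\frac1b-\frac1{a_n}\leq\frac{n}{b\,a_n}<\frac1{a_n}<e_n.
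\]
Replacing $a_n$ by $b$ and reordering therefore gives a feasible tuple with a larger sum, a contradiction. Hence $a_n\leq1/e_n<G(e_n)$. We may thus append $G(e_n)$ under either convention, and \eqref{eq:greedy} gives $e_{n+1}\leq\varphi(e_n)$.
\end{proof}

\subsection{Unit fractions}

Next we recover the classical result of \cite{Curtiss,Takenouchi,Erdos}; see also \cite[Theorem~5]{Nathanson}. For a positive integer $T_0$, put $T_{i+1}:=T_i(T_i+1)$. The greedy algorithm for $1/T_0$ selects the strictly increasing denominators $T_0+1,T_1+1,\ldots$, and after $m$ steps it leaves the unit fraction $1/T_m=\iter{m}(1/T_0)$.

\begin{lemma}
\label{lem:unit}
Let $u=1/T_0$ for a positive integer $T_0$, and let $m\geq1$. Under either convention, $R_m^\sigma(u)=u-\iter{m}(u)$, and the greedy $m$-tuple is the only maximizing one.
\end{lemma}

\begin{proof}
As the greedy tuple is strictly increasing, it suffices to treat the nondecreasing convention. Use the preceding notation with $\lambda=u$ and $p=1$. Since repetitions are allowed, $G(e_n)$ can be inserted into any maximizing $n$-tuple, so $e_{n+1}\leq\varphi(e_n)$ for all $n\geq0$. Now Lemma~\ref{lem:basic} and \eqref{eq:monotone} give $1\leq K_n\leq K_0=1$. Thus equality always holds in \eqref{eq:monotone}, and $e_n=\iter{n}(u)=1/T_n$. Finally, \eqref{eq:budget} forces every maximizing tuple to have $a_i=1/d_i=T_{i-1}+1$.
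\end{proof}

\subsection{Finding a unit fraction remainder}

We return to an arbitrary positive rational $\lambda$.

\begin{lemma}
\label{lem:remainder}
If $n$ is sufficiently large, then every maximizing $n$-tuple has an index $j$ with $n/2\leq j<n$ for which $r_j$ is a unit fraction.
\end{lemma}

\begin{proof}
Choose a maximizing $n$-tuple for each $n$, taking one without such an index whenever possible. It suffices to show that the chosen tuple has such an index for all large $n$. Note that $a_i,r_i,C_i$ now depend on $n$, whereas $e_i,d_i,K_i$ do not.

By Lemma~\ref{lem:basic}, \eqref{eq:monotone}, and \eqref{eq:decay}, the sequence $(K_i)$ is bounded below by $1$ and eventually nonincreasing, so it has a finite positive limit. Hence \eqref{eq:budget} gives
\begin{equation}
\sum_{i=1}^n\psi(a_id_i)\leq M
\label{eq:bounded-budget}
\end{equation}
with $M$ independent of $n$. We use this bound in two ways. First, since $\psi(x)\to\infty$ as $x\to0$, there is a constant $A\geq1$, independent of $n$, such that $1/a_i\leq Ad_i$ for all $i\leq n$. Therefore
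\begin{equation}
r_i=e_n+\sum_{\ell=i+1}^n\frac1{a_\ell}
\leq e_n+A(e_i-e_n)\leq Ae_i
\qquad\text{for }i\leq n.
\label{eq:comparable}
\end{equation}
Second, by the pigeonhole principle, for large $n$ there is an index $j=j(n)$ with $n/2\leq j\leq n-2$ and
\[
\psi(a_{j+1}d_{j+1})+\psi(a_{j+2}d_{j+2})=O(1/n).
\]

Let $n\to\infty$, so that also $j\to\infty$, and let $i$ be either $j$ or $j+1$. Our choice of $j$ gives $a_{i+1}d_{i+1}\to1$. By \eqref{eq:decay} we have $e_{i+1}/e_i\leq e_i\to0$, so $d_{i+1}/e_i\to1$. Together with \eqref{eq:comparable}, this yields
\begin{equation}
a_{i+1}e_i\to1,
\qquad
\frac{r_i}{e_i}=\frac1{a_{i+1}e_i}+\frac{r_{i+1}}{e_i}\to1.
\label{eq:close}
\end{equation}
It follows that
\[
\frac{C_{j+1}}{C_j}
=\frac{a_{j+1}r_{j+1}}{r_j}
=a_{j+1}d_{j+1}\cdot\frac{r_{j+1}}{e_{j+1}}\cdot\frac{e_j}{r_j}\cdot\frac{K_{j+1}}{K_j}
\to1.
\]
Moreover, \eqref{eq:basic}, the inequality $a_j\leq a_{j+1}$, and \eqref{eq:close} show that
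\[
\log C_j
\leq\log K_j+\log\frac{r_j}{e_j}+a_{j+1}e_j\Bigl(\frac{r_j}{e_j}-1\Bigr)
=\log K_j+o(1),
\]
so $C_j$ stays bounded. The integer $C_{j+1}-C_j$ thus tends to $0$, and so it vanishes for large $n$. For these $n$,
\[
r_j=a_{j+1}r_{j+1}=a_{j+1}r_j-1,
\qquad\text{that is,}\qquad
r_j=\frac1{a_{j+1}-1}.
\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $n_0\geq2n_1$ so that Lemma~\ref{lem:remainder} applies to all $n\geq n_0$. Take a maximizing tuple of length $n\geq n_0$ and an index $n_1\leq j<n$ for which $r_j$ is a unit fraction. The tail $(a_{j+1},\ldots,a_n)$ underapproximates $r_j$ with error $e_n$. Applying Lemma~\ref{lem:unit}, then $r_j\geq e_j$, and then \eqref{eq:decay} repeatedly, we get
\begin{equation}
e_n\geq\iter{(n-j)}(r_j)\geq\iter{(n-j)}(e_j)\geq\varphi(e_{n-1})\geq e_n.
\label{eq:chain}
\end{equation}
All of these numbers are therefore equal. So, for every $n\geq n_0$, the error $e_n$ is a unit fraction and equals $\varphi(e_{n-1})$.

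Write $u:=e_{n_0}=\lambda-R_{n_0}^\sigma(\lambda)$. Then $u$ is a unit fraction and $e_{n_0+m}=\iter{m}(u)$ for all $m\geq1$. Lemma~\ref{lem:unit} gives (b), and it also gives
\[
R_{n_0+m}^\sigma(\lambda)-R_{n_0}^\sigma(\lambda)=u-\iter{m}(u)=R_m^\sigma(u),
\]
which is (a). By Lemma~\ref{lem:extension}, any maximizing $n_0$-tuple has $a_{n_0}\leq1/u<G(u)$. Appending the greedy $m$-tuple for $u$ thus produces an element of $\mathcal{E}_{n_0+m}^\sigma$, which is maximizing by (a). This proves (c).
\end{proof}

\begin{remark}
Every maximizing tuple of length $n>n_0$ arises as in (c). Indeed, equality in \eqref{eq:chain} and the uniqueness in Lemma~\ref{lem:unit} show that its tail is the greedy tuple for $r_j$. Hence $\varphi(r_{n-1})=e_n=\varphi(e_{n-1})$, so $r_{n-1}=e_{n-1}$ and $a_n=G(e_{n-1})$. The tuple is therefore the greedy extension of a maximizing $(n-1)$-tuple, and the claim follows by induction on $n$.
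\end{remark}

%%%%%

\section*{Declaration of AI usage}
The proof and the text of this note were produced by an AI system, Claude.

%%%%%

\end{document}
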